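# Sturm–Liouville theorems for non-Hermitian operator pencils, and an unstable relaxation shock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhtayev and Zumbrun counted the real unstable eigenvalues of $y''+Vy=\lambda f_1y+\lambda^2f_2y$ by conjugate points, for Hermitian, asymptotically constant coefficients with $f_1,f_2>0$ and a spectral gap. We prove an exact conjugate-point count of the complex eigenvalues for arbitrary non-Hermitian coefficients, using an explicit larger self-adjoint system. For passive pencils the original conjugate points suffice, with no limits at infinity, no spectral gap and no uniform damping. For quadratic pencils the sign conditions in this second result are necessary. We also construct an unstable smooth shock profile of a $2\times2$ relaxation system that satisfies the subcharacteristic condition everywhere.

## 1. Introduction

### 1.1 Setting

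We study
$$-y''+Q(x,\lambda)y=0,\qquad x\in I,\quad y(x)\in\mathbb C^n,\tag{1}$$
in three cases:

- **(W)** $I=\mathbb R$;
- **(D)** $I=(-\infty,0]$ and $y(0)=0$;
- **(R)** $I=(-\infty,0]$ and $y'(0)-C(\lambda)y(0)=0$.

Here $Q(\cdot,\lambda)\in L^\infty(I;\mathbb C^{n\times n})$ and $C(\lambda)\in\mathbb C^{n\times n}$ are holomorphic in $\lambda$. The pencils of [SZ] are
$$Q=-V+\lambda f_1+\lambda^2f_2,\qquad C=c+\phi(\lambda).\tag{2}$$

Let $T(\lambda):H^2(I)\to L^2(I)\oplus\mathbb C^n$ send $y$ to the left sides of (1) and of the boundary condition. Boundary terms are always omitted in case (W).

The *multiplicity* of an isolated eigenvalue $\lambda_1$ is the dimension of the space of finite sums $u=\sum_{j\ge1}(\lambda-\lambda_1)^{-j}u_j$ for which $Tu$ is holomorphic at $\lambda_1$. This is the usual algebraic multiplicity [GS]. For a matrix function it is the order of the zero of the determinant.

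We write $\mathbb H=\{\operatorname{Re}\lambda>0\}$ and $\operatorname{Re}M=(M+M^*)/2$. The negative index of a Hermitian form or matrix is denoted by $\operatorname{ind}$.

### 1.2 Previous results

Sukhtayev and Zumbrun [SZ] assume that $V,f_1,f_2$ are Hermitian and converge integrably at infinity, that $f_1>0$ and $f_2\ge\delta>0$, and that the essential spectrum lies in $\operatorname{Re}\lambda\le\gamma<0$. They prove that the number of real eigenvalues greater than $s\ge0$ is the number of conjugate points at $\lambda=s$. In case (R) their count is a signed Maslov index plus corrections. They pose two open problems:

1. Extend the theorem to general non-Hermitian coefficients.
2. Decide whether their hypotheses hold for shock profiles of general $2\times2$ relaxation systems of the type in Liu [L], and whether such profiles are always stable. The stability question is also posed in [SYZ].

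The closest other results I know are the following.

*Self-adjoint problems.* Howard [Ho] treats linear Hamiltonian systems on $\mathbb R$, and [BBR] treats Herglotz pencils. Ou and Zhang [OZ] equate the Morse index and the number of conjugate points for Sturm–Liouville systems with hyperbolic limits.

*Kelvin–Tait–Chetaev theorems.* These equate the number of unstable eigenvalues of a damped gyroscopic quadratic pencil with the index of its constant term; see Shkalikov [Sh]. Cheng, Lin and Wang [CLW, Theorem 2.2] need no spectral gap, but require coercive damping.

*General non-Hermitian systems.* Baird et al. [BCCJM] obtain an inequality for real eigenvalues, with a correction term. On a bounded interval, Portaluri, Wu and Yang [PWY] express the Morse index as a Brouwer degree. They show that it can differ from the number of conjugate points.

*Relaxation shocks.* Weak profiles are stable [L, MZ], as are the hydraulic shocks of [SYZ].

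### 1.3 Arbitrary coefficients

Let $\Delta=\{|\lambda-\lambda_0|<\rho\}$, and assume:

**(F)** $Q$ and $C$ are holomorphic near $\overline\Delta$, and $T(\lambda)$ is Fredholm on $\overline\Delta$ and invertible on $\partial\Delta$.

Write $Q(x,\lambda_0+\rho\zeta)=\sum_{j\ge0}Q_j(x)\zeta^j$ and put $Q_j=0$ for $j<0$. For $N\ge1$ form the block Toeplitz matrix $\mathbf Q=(Q_{i-j})_{0\le i,j<N}$, and define $\mathbf C$ in the same way. For (2), $\mathbf Q$ has three block diagonals.

For $\varepsilon>0$ consider the formally self-adjoint system
$$-u''+\mathbf Qu=\varepsilon v,\qquad -v''+\mathbf Q^*v=\varepsilon u,\qquad u(x),v(x)\in\mathbb C^{nN}.\tag{3}$$
Let $\mathcal S$ be its space of solutions that are square integrable near $-\infty$. The multiplicity of $x$ as a *conjugate point* of (3) is
$$\nu(x)=\dim\{(u,v)\in\mathcal S:\ u(x)=u'(x)=0\}.$$

On the half-line, define the Hermitian form
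$$\beta=\Big(\varepsilon\langle v',u\rangle-\varepsilon\langle v,u'\rangle+|\mathbf bu|^2-\varepsilon^2|u|^2\Big)\Big|_{x=0}\quad\text{on }\mathcal S,$$
where $\mathbf bu=u$ in case (D) and $\mathbf bu=u'-\mathbf Cu$ in case (R). In case (W) put $\beta=0$. Set
$$\mathcal C(N,\varepsilon)=\sum_{x\in I}\nu(x)+\operatorname{ind}\beta .$$

Finally, let $\|y\|_*^2=\|y\|_{L^2}^2+|y(0)|^2$, without the last term in case (W), and let
$$\varepsilon_0=\inf_{\lambda\in\partial\Delta,\ y\ne0}\frac{\|T(\lambda)y\|}{\|y\|_*}>0 .$$

**Theorem 1.** *Assume (F), and let $m$ be the number of eigenvalues in $\Delta$, with multiplicity. Let $0<\varepsilon<\varepsilon_0$. Let $\mu\ge\varepsilon$ be an upper bound for $\rho\|\partial_\lambda Q\|_\infty$ and $\rho|\partial_\lambda C|$ on $\overline\Delta$.*

*Then for every $N$ we have $\dim\mathcal S=2nN$ and $\mathcal C(N,\varepsilon)\le\mathcal C(N+1,\varepsilon)\le m$. Moreover,*
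$$\mathcal C(N,\varepsilon)=m\qquad\text{for all }\ N\ge\frac{4\mu}{\varepsilon}\log\frac{2\mu}{\varepsilon}.$$
*In particular, $m=\mathcal C(N,N^{-1/2})$ for all large $N$.*

No symmetry, sign condition or limit at infinity is assumed. Nonreal eigenvalues and Jordan chains are counted, and every conjugate point contributes positively.

To count unstable eigenvalues, suppose that $T$ is Fredholm on $\mathbb H$ and invertible at one point of $\mathbb H$. The discs with diameter $[1/R,R]$ exhaust $\mathbb H$, and all but countably many satisfy (F). Thus Theorem 1 answers the first open problem, at the cost of enlarging the system. The explicit threshold for $N$ requires a lower bound on $\varepsilon_0$.

### 1.4 When the original conjugate points suffice

Call the problem *passive* if
$$Q=-V(x)+\lambda Z(x,\lambda),\qquad C=c-\lambda z(\lambda),$$
and the following hold.

- $V\in L^\infty$ and $c$ are Hermitian.
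- $Z$ (with values in $L^\infty$) and $z$ are continuous on $\overline{\mathbb H}$ and holomorphic in $\mathbb H$, with $\operatorname{Re}Z\ge0$ and $\operatorname{Re}z\ge0$.
- For some $\lambda=\sigma>0$, the real part of
$$t_\lambda[y]=\int_I\big(|y'|^2+\langle Qy,y\rangle\big)\,dx-\langle Cy(0),y(0)\rangle$$
is coercive on $H^1(I)$, or on $H_0^1(I)$ in case (D).

For (2), the conditions on $Z$ and the coercivity hold if
$$f_2=f_2^*\ge0,\qquad \operatorname{Re}f_1\ge0,\qquad \operatorname{Re}f_1+f_2\ge\delta>0.$$
Delays are also allowed, for example $Z=\lambda+d(x)(2+e^{-\lambda})$ with $d\ge0$ bounded.

Assume that $y''+Vy=0$ is *nonoscillatory at $-\infty$*: for some $a_0<0$,
$$\int\big(|y'|^2-\langle Vy,y\rangle\big)\,dx\ge0\qquad\text{for all }y\in C_c^\infty(-\infty,a_0).$$
By Hardy's inequality, $V\le1/(4x^2)$ near $-\infty$ is enough.

The space of solutions vanishing at $a$ then converges as $a\to-\infty$ (see §4.2). Let the columns of the $n\times n$ matrix $X(x)$ be a basis of the limit. This is the principal solution [Ha]. Define
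$$\kappa=\begin{cases}\sum_{x\in\mathbb R}\dim\ker X(x)&\text{(W)},\\ \sum_{x<0}\dim\ker X(x)&\text{(D)},\\ \sum_{x\le0}\dim\ker X(x)+\operatorname{ind}\,(X^*X'-X^*cX)(0)&\text{(R)}.\end{cases}$$

An *undamped mode* is an eigenfunction $y$ at some $\lambda=i\omega\in i\mathbb R$ such that $(\operatorname{Re}Z(\cdot,i\omega))y=0$ and $(\operatorname{Re}z(i\omega))y(0)=0$.

**Theorem 2.** *Let the problem be passive and nonoscillatory at $-\infty$, with $\kappa<\infty$. Then its spectrum in $\mathbb H$ consists of eigenvalues of total multiplicity $m\le\kappa$.*

*(a) If there is no undamped mode, then $m=\kappa$. This holds if, for each real $\omega$, either $\operatorname{Re}Z(x,i\omega)>0$ on a set of positive measure or, in case (R), $\operatorname{Re}z(i\omega)>0$.*

*(b) If $Z$ and $z$ are Hermitian for $\lambda>0$, then $m=\kappa$, and all eigenvalues in $\mathbb H$ are real and semisimple.*

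Part (b) applies under hypothesis (A4), or (A1)–(A3), of [SZ], at every level $s\ge0$ (see §4.3). It removes their limits at infinity, their spectral gap, and the strict positivity of each $f_j$. Part (a) allows non-Hermitian $f_1$ with damping only on a small set, or only at the boundary. The essential spectrum may fill the imaginary axis.

The hypothesis in (a) cannot be dropped. In case (W) take $V=2\operatorname{sech}^2x$, $f_1=4i$ and $f_2=1$. Then $X=\tanh x$ and $\kappa=1$. But $T=-\partial_x^2-V+4+(\lambda+2i)^2$ has only imaginary spectrum.

The sign conditions on $f_1$ and $f_2$ are optimal.

**Theorem 3.** *Let $f_1,f_2$ be bounded and continuous on $\mathbb R$. Suppose that at some point $x_0$ one of the conditions $f_2=f_2^*\ge0$ and $\operatorname{Re}f_1\ge0$ fails. Then there is a smooth Hermitian $V$, tending exponentially to a negative constant, such that $\kappa=0$ but problem (W) for (2) has an eigenvalue in $\mathbb H$.*

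### 1.5 Relaxation shocks

Liu's systems have the form $u_t+f(u,v)_x=0$, $v_t+g(u,v)_x=h(u,v)$. The structural conditions are strict hyperbolicity, $f_v\neq0$, $h_v<0$, and the subcharacteristic condition. The last says that the equilibrium speed lies strictly between the two characteristic speeds. Consider
$$u_t+v_x=0,\qquad v_t+g(u,v)_x=v_*(u)-v,\tag{4}$$
$$v_*(u)=\sqrt{1+u^2}-2,\qquad g=\eta^2\log\Big(e^{u/\eta^2}+e^{(9u+8v+8\eta)/\eta^2}+e^{81u/\eta^2}\Big).$$

**Theorem 4.** *For every $\eta>0$, system (4) satisfies these conditions on all of $\mathbb R^2$. Both characteristic fields are genuinely nonlinear, and the equilibrium flux $v_*$ is strictly convex. The stationary Lax shock from $(\sqrt3,0)$ to $(-\sqrt3,0)$ has a smooth monotone profile.*

*For each $k\in\mathbb Z$ and all sufficiently small $\eta$, the linearization about this profile has an eigenvalue*
$$\lambda=\frac{9}{100\,\eta}\Big(\log\frac{16}{9}+(2k+1)\pi i+o(1)\Big)\qquad(\eta\to0)$$
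*with an exponentially decaying eigenfunction. In particular, the profile is spectrally unstable.*

This answers the second open problem in the negative. We make no claim about systems that are also required to have a global convex entropy.

## 2. Two lemmas on Hermitian forms

These lemmas are versions of classical results of Smale and Uhlenbeck [Sm, U] and of Hestenes [He]. In both, $q$ is a bounded Hermitian form on a Hilbert space $\mathcal X$, coercive on a closed subspace of finite codimension.

**Lemma 5.** *Let $(\mathcal W_x)_{x\le L}$ be an increasing family of closed subspaces with*
$$\bigcap_x\mathcal W_x=0,\qquad \mathcal W_x=\overline{\bigcup_{s<x}\mathcal W_s}\ \ (x\le L),\qquad \mathcal W_x=\bigcap_{s>x}\mathcal W_s\ \ (x<L).$$
*Let $\mathcal N_x$ be the kernel of $q|_{\mathcal W_x}$, and suppose that $\mathcal N_x\cap\mathcal W_s=0$ for $s<x$. Then $q$ is coercive on $\mathcal W_x$ for $x\ll0$, and*
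$$\operatorname{ind}q|_{\mathcal W_L}=\sum_{x<L}\dim\mathcal N_x.$$

*Proof.* In an equivalent Hilbert norm, $q[u]=\|u\|^2-|\Gamma u|^2$ with $\Gamma:\mathcal X\to\mathbb C^r$ bounded. The orthogonal projections $P_x$ onto $\mathcal W_x$ are strongly continuous and tend strongly to $0$ as $x\to-\infty$. So the matrix $G(x)=\Gamma P_x\Gamma^*$ is continuous, nondecreasing, and tends to $0$. This gives coercivity for $x\ll0$.

The index of $q|_{\mathcal W_x}$ is the number of eigenvalues of $G(x)$ greater than $1$. Also, $P_x\Gamma^*$ maps $\ker(G(x)-1)$ isomorphically onto $\mathcal N_x$. It therefore suffices to show that the $j$th largest eigenvalue of $G$ cannot equal $1$ at two points $s<x$.

Suppose it does. Choose a unit vector $\xi$ in the span of the first $j$ eigenvectors of $G(s)$ and orthogonal to the first $j-1$ eigenvectors of $G(x)$. Then
$$1\le\|P_s\Gamma^*\xi\|^2\le\|P_x\Gamma^*\xi\|^2\le1.$$
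Hence $G(x)\xi=\xi$ and $0\neq P_x\Gamma^*\xi=P_s\Gamma^*\xi\in\mathcal N_x\cap\mathcal W_s$, a contradiction. ∎

**Lemma 6.** *Let $\mathcal W$ be a closed subspace of finite codimension with $\mathcal W\cap\ker q=0$. Let $\mathcal W^q$ be its $q$-orthogonal complement and $\mathcal N=\mathcal W\cap\mathcal W^q$. Then*
$$\operatorname{ind}q=\operatorname{ind}q|_{\mathcal W}+\dim\mathcal N+\operatorname{ind}q|_{\mathcal W^q}.$$

*Proof.* Write $\mathcal W=\mathcal W_1\oplus\mathcal N$ with $q|_{\mathcal W_1}$ invertible. Then $\mathcal X=\mathcal W_1\oplus\mathcal W_1^q$, and $\mathcal W_1^q$ is finite-dimensional.

In $\mathcal W_1^q$, the subspace $\mathcal N$ is isotropic and meets the kernel trivially. So it is paired nondegenerately with a subspace $\mathcal N'\subset\mathcal W_1^q$ of the same dimension. On $\mathcal N\oplus\mathcal N'$ the form is nondegenerate, with index $\dim\mathcal N$. If $\mathcal X_2$ is the $q$-orthogonal complement of $\mathcal N\oplus\mathcal N'$ in $\mathcal W_1^q$, then $\mathcal W^q=\mathcal N\oplus\mathcal X_2$. Add the indices on $\mathcal W_1$, $\mathcal N\oplus\mathcal N'$ and $\mathcal X_2$. ∎

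## 3. Proof of Theorem 1

The construction is suggested by the Schur–Cohn test and by the splitting of singular values of Toeplitz matrices found by Roch and Silbermann [RS]. We prove directly the quantitative operator version that we need.

Write $T(\zeta)$ for $T(\lambda_0+\rho\zeta)$. Then
$$\|(T(\zeta)-T(\zeta'))y\|\le\mu|\zeta-\zeta'|\,\|y\|_*\qquad(|\zeta|,|\zeta'|\le1).\tag{5}$$
For functions of $\zeta$, the norms $\|\cdot\|$ and $\|\cdot\|_*$ denote quadratic means over the unit circle. By Parseval's identity these are $\ell^2$ norms of Laurent coefficients.

By the analytic Fredholm theorem, $T^{-1}$ is meromorphic near the closed unit disc. Let $\mathcal E$ be the space of $H^2(I)$-valued rational functions $w$ that vanish at infinity, have all their poles in the open disc, and make $Tw$ holomorphic there. By the definition of multiplicity, $\dim\mathcal E=m$.

Identify $u\in\mathcal X=H^2(I;\mathbb C^{nN})$ with the polynomial $\sum_{0\le j<N}u_j\zeta^j$. Let $\mathbf Tu$ be the Taylor polynomial of $Tu$ of degree less than $N$. Explicitly,
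$$\mathbf Tu=(-u''+\mathbf Qu,\ \mathbf bu|_{x=0}).$$
Put
$$q_N[u]=\|\mathbf Tu\|^2-\varepsilon^2\|u\|_*^2 .$$
Since $q_{N+1}[\zeta u]=q_N[u]$, the index of $q_N$ is nondecreasing in $N$.

**Step 1: $q_N$ is coercive on a closed subspace of codimension at most $m$.**

Write $Tu=\mathbf Tu+\zeta^Nh$ with $h$ holomorphic. The sum $\pi(u)$ of the principal parts of $T^{-1}h$ in the disc belongs to $\mathcal E$. The linear map $\pi$ is continuous, by the Cauchy formula on the unit circle.

If $\pi(u)=0$, then $w=u-\zeta^NT^{-1}h$ is holomorphic, has Taylor polynomial $u$, and satisfies $Tw=\mathbf Tu$. Hence
$$\varepsilon_0\|u\|_*\le\varepsilon_0\|w\|_*\le\|\mathbf Tu\|.$$
On $\ker\pi$ we therefore have $q_N[u]\ge(1-\varepsilon^2/\varepsilon_0^2)\|\mathbf Tu\|^2$. There $\|\mathbf Tu\|$ controls $\|u\|_{L^2}$, hence $\|u''\|_{L^2}$, hence the $H^2$ norm. In particular $\operatorname{ind}q_N\le m$.

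**Step 2: $\operatorname{ind}q_N\ge m$ when $N\ge(4\mu/\varepsilon)\log(2\mu/\varepsilon)$.**

Let $r=1-\varepsilon/(2\mu)$. By (5),
$$\|T(\zeta)y\|\ge\tfrac{\varepsilon}{2}\|y\|_*\qquad(r\le|\zeta|\le1).\tag{6}$$
So all eigenvalues in the disc lie in $|\zeta|<r$.

Take $w=\sum_{j\ge1}w_j\zeta^{-j}\in\mathcal E$ with $\|w\|_*=1$, and let $h=Tw$. The function $h$ contains only nonnegative powers of $\zeta$, and $T(0)w$ only negative powers. So $h$ is the nonnegative part of $(T-T(0))w$, and (5) gives $\|h\|\le\mu$. The quadratic mean of $h$ over $|\zeta|=r$ is then also at most $\mu$. By (6),
$$\sum_{j\ge1}r^{-2j}\|w_j\|_*^2\le(2\mu/\varepsilon)^2 .$$

Write $\zeta^Nw=u+e$, where $u$ is a polynomial of degree less than $N$ and $e$ contains only negative powers. Since $r^N\le\exp(-N\varepsilon/(2\mu))\le(\varepsilon/(2\mu))^2$, we get
$$\|e\|_*\le\frac{2\mu}{\varepsilon}\,r^N\le\frac{\varepsilon}{2\mu}\le\frac12,\qquad \|u\|_*^2\ge\frac34 .$$

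Now $Tu=\zeta^Nh-Te$. Thus $\mathbf Tu$ consists of the terms of degrees $0,\dots,N-1$ of $-(T-T(0))e$. Therefore $\|\mathbf Tu\|\le\mu\|e\|_*\le\varepsilon/2$, and $q_N[u]\le-\varepsilon^2/2$.

The linear map $w\mapsto u$ is thus injective on $\mathcal E$, and $q_N$ is negative definite on its range.

**Step 3: $\operatorname{ind}q_N=\mathcal C(N,\varepsilon)$.**

For $x\in I$ let
$$\mathcal W_x=\{u\in\mathcal X:\ u=u'=0\text{ on }I\cap[x,\infty)\}.$$
These spaces have the continuity properties required in Lemma 5.

Given $u\in\mathcal X$, put $v=\varepsilon^{-1}(-u''+\mathbf Qu)$. Then $u$ is $q_N$-orthogonal to $\mathcal W_x$ exactly when $(u,v)$ solves (3) on $(-\infty,x)$. Since $\mathbf Q$ is bounded, $L^2$ solutions of (3) on $(-\infty,x)$ belong to $H^2$. Hence $\dim\mathcal N_x=\nu(x)$.

If the component $u$ of a solution vanishes on an interval, then so does $v$, and the solution is zero. So $\mathcal N_x\cap\mathcal W_s=0$ for $s<x$. Lemma 5 gives
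$$\operatorname{ind}q_N|_{\mathcal W_L}=\sum_{x<L}\nu(x).$$
In case (W), the union of the $\mathcal W_L$ is dense, and we let $L\to\infty$.

On the half-line, apply Lemma 6 to $\mathcal W_0$. Its $q_N$-orthogonal complement is identified with $\mathcal S$, and two integrations by parts give $q_N=\beta$ there. For $u\in\mathcal N_0$ and $w\in\mathcal X$,
$$q_N(u,w)=\varepsilon\big(\langle v',w\rangle-\langle v,w'\rangle\big)(0).$$
So $u\in\mathcal W_0\cap\ker q_N$ forces all Cauchy data of $(u,v)$ at $0$ to vanish. The hypothesis of Lemma 6 therefore holds, and the formula follows.

Finally, $q_N$ is coercive on $\mathcal W_x$ for $x\ll0$. For such $x$, the Lax–Milgram lemma shows that each value of $(u(x),u'(x))$ is taken by exactly one element of $\mathcal S$. So $\dim\mathcal S=2nN$. ∎

## 4. Proof of Theorem 2

### 4.1 An abstract index theorem

The following proposition contains the pencil count of [CLW], where $\mathsf Z$ is affine and $\operatorname{Re}\mathsf Z$ is coercive. As there, we split off the negative part of $K$. We then use a matrix form of Wolff's argument for the Denjoy–Wolff theorem.

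**Proposition 7.** *Let $K$ be a bounded self-adjoint operator on a Hilbert space, with $\operatorname{ind}K=\kappa<\infty$. Let $\mathsf Z(\lambda)$ be bounded operators, norm continuous on $\overline{\mathbb H}$ and holomorphic in $\mathbb H$, with $\operatorname{Re}\mathsf Z\ge0$. Put $\mathsf T=K+\lambda\mathsf Z$, and suppose that $\operatorname{Re}\mathsf T(\sigma)\ge\delta>0$ for some $\sigma>0$.*

*Then $\mathsf T$ is Fredholm of index zero on $\mathbb H$, and its eigenvalues there have total multiplicity $m\le\kappa$.*

*(a) If $m<\kappa$, there are $\omega\in\mathbb R$ and $y\ne0$ with $\mathsf T(i\omega)y=0$ and $(\operatorname{Re}\mathsf Z(i\omega))y=0$.*

*(b) If $\mathsf Z(s)$ is self-adjoint for $s>0$, then $m=\kappa$, and the eigenvalues in $\mathbb H$ are real and semisimple.*

*Proof.* **Reduction to a matrix.** Write $K=K_+-BB^*$, where $K_+\ge0$, the map $B$ is injective on $\mathbb C^\kappa$, and $K_+B=0$. Let
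$$F(\lambda)=K_+/\lambda+\mathsf Z(\lambda).$$

By Harnack's inequality, a nonnegative harmonic function $h$ on $\mathbb H$ satisfies $h(\lambda)\ge\sigma\operatorname{Re}\lambda\,|\lambda+\sigma|^{-2}h(\sigma)$. Apply this to $\operatorname{Re}\langle\mathsf Zy,y\rangle$ and use $|\lambda|\le|\lambda+\sigma|$. We obtain
$$\operatorname{Re}F(\lambda)\ge\frac{\operatorname{Re}\lambda}{|\lambda+\sigma|^2}\big(K_++\sigma\operatorname{Re}\mathsf Z(\sigma)\big)\ge\frac{\delta\operatorname{Re}\lambda}{|\lambda+\sigma|^2}.\tag{7}$$
So $F$ is invertible on $\mathbb H$, and $\mathsf T=\lambda F-BB^*$ is Fredholm of index zero. This settles the case $\kappa=0$.

For $\kappa\ge1$ let $Y=B^*F^{-1}B$, a $\kappa\times\kappa$ matrix function. The functions $\mathsf T$ and $1-Y/\lambda$ are the two Schur complements of $\begin{pmatrix}\lambda F&B\\B^*&1\end{pmatrix}$. Hence $\mathsf T$ and $\lambda-Y(\lambda)$ have the same eigenvalues in $\mathbb H$, with the same algebraic and geometric multiplicities.

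For a unit vector $\xi$ and $y=F^{-1}B\xi$, we have $\langle Y\xi,\xi\rangle=\langle y,Fy\rangle$. Thus $\operatorname{Re}Y\ge0$. At $\lambda=\sigma$ we also have
$$\delta\|y\|^2+|B^*y|^2\le\sigma\operatorname{Re}\langle Fy,y\rangle\le\sigma|B^*y|.$$
Since $y\ne0$ and $B^*y=Y\xi$, it follows that $\|Y(\sigma)\|<\sigma$.

**A perturbed count.** Fix $0<\theta<1$ such that $\|Y(\sigma)\|+\epsilon\le\theta^2\sigma$ for all small $\epsilon>0$. For such $\epsilon$ and $0\le t\le1$, let $\lambda\in\mathbb H$ be a zero of
$$d_{\epsilon,t}(\lambda)=\det(\lambda-\epsilon-tY(\lambda)),$$
with unit null vector $\xi$.

The function $p=\epsilon+t\langle Y\xi,\xi\rangle$ maps $\mathbb H$ to itself and fixes $\lambda$. So $\operatorname{Re}\lambda\ge\epsilon$, and the Schwarz–Pick lemma gives
$$\frac{|p(\sigma)-\lambda|^2}{\operatorname{Re}p(\sigma)}\le\frac{|\sigma-\lambda|^2}{\sigma}.$$
As $|p(\sigma)|\le\theta^2\sigma$, we get $|\lambda|-\theta^2\sigma\le\theta(\sigma+|\lambda|)$. Hence $|\lambda|\le2\sigma/(1-\theta)$.

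For fixed $\epsilon$, the zeros therefore stay in a compact subset of $\mathbb H$ as $t$ varies. So $d_{\epsilon,1}$ has exactly $\kappa$ zeros in $\mathbb H$, like $d_{\epsilon,0}=(\lambda-\epsilon)^\kappa$. Since $d_{0,1}(\sigma)\neq0$, Hurwitz's theorem gives $m\le\kappa$.

**Proof of (a).** If $m<\kappa$, there are $\epsilon_j\to0$ and zeros $\lambda_j$ of $d_{\epsilon_j,1}$ converging to a point $i\omega$ of the imaginary axis. Let $\xi_j$ be unit null vectors and $y_j=F(\lambda_j)^{-1}B\xi_j$. Then
$$0\le\operatorname{Re}\langle\mathsf Z(\lambda_j)y_j,y_j\rangle\le\operatorname{Re}\langle F(\lambda_j)y_j,y_j\rangle=\operatorname{Re}\lambda_j-\epsilon_j\le\operatorname{Re}\lambda_j.\tag{8}$$
By (7), $\delta\|y_j\|^2\le|\lambda_j+\sigma|^2$. Pass to a subsequence with $y_j\rightharpoonup y$ and $\xi_j\to\xi$.

By (8), norm continuity and weak lower semicontinuity, $(\operatorname{Re}\mathsf Z(i\omega))y=0$. Also $\mathsf T(\lambda_j)y_j=\epsilon_jB\xi_j$, so $\mathsf T(i\omega)y=0$.

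To see that $y\ne0$, apply $B^*$ to $F(\lambda_j)y_j=B\xi_j$ and use $B^*K_+=0$. In the limit, $B^*\mathsf Z(i\omega)y=B^*B\xi\ne0$.

**Proof of (b).** For $s>0$, the operator $F(s)$ is positive definite and $Y(s)$ is Hermitian. By the Cauchy–Schwarz inequality and $K_+B=0$,
$$\|B\xi\|^4\le\langle F^{-1}B\xi,B\xi\rangle\langle FB\xi,B\xi\rangle\le\langle Y(s)\xi,\xi\rangle\,\|\mathsf Z(s)\|\,\|B\xi\|^2 .$$
So $s-Y(s)$ is negative definite for small $s$. It is positive definite at $s=\sigma$. Each of its $\kappa$ ordered eigenvalues therefore vanishes somewhere in $(0,\sigma)$.

The geometric multiplicities of the positive eigenvalues of $\mathsf T$ thus add up to at least $\kappa$. Together with $m\le\kappa$, this proves (b). ∎

### 4.2 The index is the number of conjugate points

We show that $\operatorname{ind}t_0=\kappa$. Write $e_J[y]=\int_J(|y'|^2-\langle Vy,y\rangle)\,dx$, and take $a<b<a_0$.

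The form $e$ is positive definite on $H_0^1(a,b)$. Indeed, a function with $e[y]=0$, extended by zero, minimizes $e$ on $H^1_0(-\infty,a_0)$. It then solves the equation there, and so vanishes.

Hence, for each $\xi$, there is a unique solution $y_a$ with $y_a(a)=0$ and $y_a(b)=\xi$. It minimizes $e_{(a,b)}$ for these boundary values. If $y_a'(b)=M_a\xi$, the minimum is $\langle M_a\xi,\xi\rangle$.

The Hermitian matrices $M_a$ decrease as $a\downarrow-\infty$. They are bounded below: extend $y_a$ linearly to zero on $[b,a_0]$ and use nonoscillation. So $M_a\to M$, and by density
$$\langle M\xi,\xi\rangle=\inf\{e_{(-\infty,b)}[y]:\ y\in H^1,\ y(b)=\xi\}.\tag{9}$$

The solution spaces $\{y(a)=0\}$ thus converge to $\{y'(b)=My(b)\}$. So $X$ exists, and $X(b)$ is invertible for every $b<a_0$. If $V\le-\gamma<0$ near $-\infty$, the $y_a$ are bounded in $H^1$ for $b\ll0$. The columns of $X$ then span the decaying solutions used in [SZ].

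Take $L=0$ on the half-line, and any $L>b$ in case (W). On $H^1(b,L)$ define
$$q[y]=\langle My(b),y(b)\rangle+e_{(b,L)}[y]-\langle cy(0),y(0)\rangle,$$
with the last term only in case (R). Let $\mathcal W_x$ consist of the functions vanishing on $[x,\infty)\cap[b,L]$.

For $b<x\le L$, the kernel $\mathcal N_x$ consists of the solutions $X\xi$ on $[b,x]$ with $X(x)\xi=0$, extended by zero. Uniqueness for the equation gives $\mathcal N_x\cap\mathcal W_s=0$ for $s<x$. By Lemma 5,
$$\operatorname{ind}q|_{\mathcal W_L}=\sum_{x<L}\dim\ker X(x).$$

In case (R) we have $\mathcal W_0^q=\{X\xi:\xi\in\mathbb C^n\}$ and $q[X\xi]=\langle(X'-cX)\xi,X\xi\rangle(0)$. An element of $\mathcal W_0\cap\ker q$ has $y(0)=y'(0)=0$, so it vanishes. Lemma 6 gives $\operatorname{ind}q=\kappa$.

By (9), restriction to $[b,L]$ maps any negative subspace for $t_0$ on $(-\infty,L)$ injectively to a negative subspace for $q$. Conversely, a finite-dimensional negative subspace for $q$ extends to one for $t_0$, by using $y_a$ with $a\ll0$. Both operations preserve the condition $y(L)=0$. So the indices agree in cases (R) and (D). In case (W), let $L\to\infty$ and use density.

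### 4.3 Conclusion, and comparison with [SZ]

Apply Proposition 7 to the operators representing $t_\lambda$ on $H^1(I)$, or on $H^1_0(I)$ in case (D). Weak solutions with $L^2$ data lie in $H^2$. So this pencil has the same spectrum and multiplicities as $T$. The vector in Proposition 7(a) is an undamped mode.

Suppose $\operatorname{Re}Z(\cdot,i\omega)>0$ on a set of positive measure. An undamped mode vanishes almost everywhere on that set. It is $C^1$, so $y=y'=0$ at an accumulation point of its zeros, and $y\equiv0$. If instead $\operatorname{Re}z(i\omega)>0$, then $y(0)=0$, hence $y'(0)=0$, and again $y\equiv0$. This proves Theorem 2. ∎

We now check that the hypotheses of [SZ] imply those of Theorem 2(b), after moving the origin of $\lambda$ to any $s\ge0$. The new $Z$ is $f_1+2sf_2+\lambda f_2$, which has nonnegative real part. The new $V$ has negative definite limits, which gives nonoscillation and finite index.

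For the boundary term, (A2) and (A3) imply that $-\langle\phi(\sqrt{\,\cdot\,})\xi,\xi\rangle$ is a Pick function, nonnegative on $(0,\infty)$ and vanishing at $0$. By [SSV, Theorem 6.2],
$$\psi(\lambda):=-\langle\phi(\lambda)\xi,\xi\rangle=\alpha\lambda^2+\int_{(0,\infty)}\frac{\lambda^2}{\lambda^2+t}\,d\varsigma(t),$$
with $\alpha\ge0$ and a positive measure $\varsigma$. Therefore
$$\frac{\psi(\lambda)-\psi(s)}{\lambda-s}=\alpha(\lambda+s)+\int\frac{t}{s^2+t}\Big(\lambda-s+\frac{s^2+t}{\lambda+s}\Big)^{-1}d\varsigma(t).$$
This has nonnegative real part for $\operatorname{Re}\lambda>s$, as required.

Without (A3), [SZ] count only the real eigenvalues. Theorem 1 then counts the nonreal ones as well.

## 5. Proof of Theorem 3

Choose a unit vector $\xi$ such that the numbers $\alpha_j=\langle f_j(x_0)\xi,\xi\rangle$ satisfy $\alpha_2\notin[0,\infty)$ or $\operatorname{Re}\alpha_1<0$. Then, for some $\gamma>0$, the polynomial
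$$p(\lambda)=\gamma+\alpha_1\lambda+\alpha_2\lambda^2$$
has a root in $\mathbb H$. In the first case, the roots are $\pm\sqrt{-\gamma/\alpha_2}+O(1)$ as $\gamma\to\infty$. In the second, the sum of the reciprocals of the roots is $-\alpha_1/\gamma\in\mathbb H$.

Put
$$V=-\gamma-M^2+2M^2\operatorname{sech}^2(M(x-x_0))\,\xi\xi^* .$$
The Pöschl–Teller operator $-\partial_x^2-V$ has the simple eigenvalue $\gamma$, with normalized eigenfunction $y_M=\sqrt{M/2}\operatorname{sech}(M(x-x_0))\,\xi$. The rest of its spectrum is $[\gamma+M^2,\infty)$. By §4.2, $\kappa=0$.

For $\lambda$ in a bounded set and $M$ large, the compression of $T(\lambda)$ to $y_M^\perp$ has an inverse of norm $O(M^{-2})$ in $L^2$. The off-diagonal blocks are $O(1)$. The scalar Schur complement is therefore
$$\gamma+\lambda\langle f_1y_M,y_M\rangle+\lambda^2\langle f_2y_M,y_M\rangle+O(M^{-2}).$$
It converges locally uniformly to $p$ as $M\to\infty$. By Hurwitz's theorem it has a zero in $\mathbb H$ for large $M$, and this zero is an eigenvalue. ∎

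## 6. Proof of Theorem 4

**Structure.** Here $f_v=1$, $h_v=-1$ and $v_*''>0$. The flux Jacobian is
$$A=\begin{pmatrix}0&1\\a&b\end{pmatrix},\qquad(a,b)=\nabla g.$$

The vector $(a,b)$ is a convex combination of $(1,0)$, $(9,8)$ and $(81,0)$, with positive weights proportional to the three exponentials in $g$. So the characteristic polynomial $s^2-bs-a$ is a convex combination of
$$s^2-1,\qquad(s+1)(s-9),\qquad s^2-81.$$
It is negative on $(-1,1)$. Since $|v_*'|<1$, its roots are real and satisfy $s_1<v_*'(u)<s_2$ at every state. This is strict hyperbolicity together with the subcharacteristic condition.

The matrix $\eta^2D^2g$ is the covariance of three noncollinear points with positive weights, so it is positive definite. Differentiating the characteristic equation along the eigenvector $r_j=(1,s_j)$ gives
$$(2s_j-b)\,\nabla s_j\cdot r_j=D^2g(r_j,r_j)>0.$$
So both fields are genuinely nonlinear.

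**The profile.** The pair $(\bar u(x),0)$ is a stationary solution when $a(\bar u,0)\,\bar u'=v_*(\bar u)$. We have $1\le a\le81$ and $v_*<0$ on $(-\sqrt3,\sqrt3)$, with simple zeros at the endpoints. So there is a smooth solution decreasing from $\sqrt3$ to $-\sqrt3$. The Lax condition $v_*'(\sqrt3)>0>v_*'(-\sqrt3)$ holds.

For small $\eta$, translate the profile so that $g(\bar u(0),0)=0$. Put
$$\tau=x/\eta,\qquad U=\bar u/\eta,\qquad G=g(\bar u,0)/\eta,\qquad \Phi(U)=\max(U,\,9U+8,\,81U).$$
Then
$$0\le G-\Phi(U)\le\eta\log3,\qquad \frac{dG}{d\tau}=v_*(\eta U)\in[-1,0),\qquad G(0)=0.$$

Thus $U$ is locally bounded, uniformly in $\eta$. Since $v_*(0)=-1$, it follows that $G\to-\tau$ and $U\to\Phi^{-1}(-\tau)$ locally uniformly as $\eta\to0$. The corners of $\Phi$ occur at the values $\Phi=-1$ and $\Phi=9$. Therefore
$$(a,b)\longrightarrow\begin{cases}(81,0),&\tau<-9,\\(9,8),&-9<\tau<1,\\(1,0),&\tau>1.\end{cases}\tag{10}$$
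The convergence is bounded. Since $U$ is monotone, it is uniform on $\tau\le-10$ and on $\tau\ge2$.

**The limiting eigenvalue problem.** The linearized eigenvalue equation is
$$\lambda w+(Aw)_x=Ew,\qquad E=\begin{pmatrix}0&0\\v_*'(\bar u)&-1\end{pmatrix}.$$
With $W=Aw$ and $\Lambda=\eta\lambda$, it becomes
$$\frac{dW}{d\tau}=(\eta E-\Lambda)A^{-1}W.\tag{11}$$
The matrices $E$ and $A^{-1}$ are uniformly bounded.

In the limit $\eta=0$, the modes on each interval in (10) are $e^{-\Lambda\tau/s}(1,s)$, where $s$ is a characteristic speed. The speeds are $\pm9$ on the left, $9$ and $-1$ in the middle, and $\pm1$ on the right.

Let $\operatorname{Re}\Lambda>0$. The solution decaying at $-\infty$ can be normalized by
$$W(-9)=(1,-9)=-\tfrac45(1,9)+\tfrac95(1,-1).$$
Then
$$W(1)=-\tfrac45e^{-10\Lambda/9}(1,9)+\tfrac95e^{10\Lambda}(1,-1).$$
This solution decays at $+\infty$ exactly when $W(1)$ is parallel to $(1,1)$, that is, when
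$$16e^{-10\Lambda/9}+9e^{10\Lambda}=0.\tag{12}$$
The roots are
$$\Lambda_k=\frac{9}{100}\Big(\log\frac{16}9+(2k+1)\pi i\Big)\in\mathbb H.$$
In other words, a wave reflected between the two interfaces is multiplied by $-16/9$ on each round trip.

**Persistence.** Let $\Lambda$ range over a small closed disc in $\mathbb H$ centered at $\Lambda_k$. On $[2,\infty)$, the matrix in (11) is a constant hyperbolic matrix, with eigenvalues $\pm\Lambda$, plus a remainder $R_\eta$ tending uniformly to $0$. Let $\mathcal G$ be the decaying Green's function of the constant system, and consider
$$W^+(\tau)=e^{-\Lambda(\tau-2)}(1,1)+\int_2^\infty\mathcal G(\tau-t)R_\eta(t)W^+(t)\,dt .$$

For small $\eta$ the right side is a contraction in the norm $\sup_{\tau\ge2}e^{\gamma\tau}|W^+|$, where $0<\gamma<\min\operatorname{Re}\Lambda$. Its fixed point is an exponentially decaying solution of (11). It is holomorphic in $\Lambda$, and $W^+(2)\to(1,1)$ uniformly in $\Lambda$. In the same way we obtain a solution $W^-$ decaying exponentially at $-\infty$, with $W^-(-10)\to(1,-9)$.

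On $[-10,2]$ the coefficients of (11) converge in $L^1$. So the propagators converge, by Gronwall's inequality. Hence $\det(W^-,W^+)(2)$ converges uniformly in $\Lambda$ to the left side of (12) times a nonvanishing holomorphic factor. By Hurwitz's theorem it has a zero $\Lambda=\Lambda_k+o(1)$. Then $\lambda=\Lambda/\eta$ is the required eigenvalue. ∎

**Remark.** One can see which hypothesis of [SZ] fails. Put $w=(\psi_x,-\lambda\psi)$, change variables by $d\tilde x=dx/a$, and set $\psi=y\exp\big(\frac12\int(\lambda b+v_*')\,d\tilde x\big)$. The eigenvalue equation takes the form (1)–(2), with
$$V=\tfrac12v_*v_*''-\tfrac14(v_*')^2<0,\qquad f_2=a+\tfrac14b^2\ge1,\qquad f_1=a+\tfrac12bv_*'+\tfrac12ab_x .$$
Since $V<0$, there are no conjugate points at $\lambda=0$. By (10), $b$ falls from nearly $8$ to nearly $0$ on $0\le x\le2\eta$. So $f_1$ is negative somewhere when $\eta$ is small.
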